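\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\LL{{\mathcal L}}
\def\dd{{\mathbf d}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\epsilon}

\begin{document}

\title{Absence of the orthogonality catastrophe for an interacting lattice
Bose gas in dimension $d\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An impurity is placed in the link-current (Villain) Bose gas in dimension
$d\ge2$, in the regime of weak repulsion, with weak local anharmonic terms
allowed. For every filling, every mass of the impurity and every strength of
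its coupling, we prove that the quasiparticle weight is bounded below
uniformly in the volume. This confirms, for this gas, the prediction that
repulsion removes the bosonic orthogonality catastrophe. For a static impurity,
we also prove Bogoliubov's formula for the weight up to a small error, and we
bound the spectral weight just above the ground state.
\end{abstract}

{\em Keywords and phrases}: Bose polaron, orthogonality catastrophe,
quasiparticle weight, link-current model, Villain model.

{\em AMS 2020 subject classification numbers}: 82B10, 82B20, 81V73, 60K35.

{\em Running head}: Orthogonality catastrophe for interacting bosons

\section{Introduction}
Let $\psi$ be the ground state of a gas of bosons in a box of side $L$ in
$\ZZ^d$, and let $\Psi$ be the ground state once a foreign particle has been
added. The quasiparticle weight $Z$ of this \emph{Bose polaron} is the
probability, in the state $\Psi$, of finding the gas in the state $\psi$. If
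the impurity does not move, $Z=\la\psi,\Psi\ra^2$. When $Z$ vanishes as
$L\to\infty$, one speaks of an orthogonality catastrophe. Two questions concern
us: (i) whether a fixed repulsion between the bosons keeps $Z$ away from $0$;
(ii) how well the value of $Z$ is predicted by Bogoliubov's theory, which
replaces the gas by free phonons.

We answer both for the link-current gas, the form of the boson Hubbard model
in discrete imaginary time used in \cite{wsgy} to study the
superfluid--insulator transition. Let $1/\beta$ be the on-site repulsion and
$v$ the potential created by the impurity. When $d\ge2$ and $\beta$ exceeds a
constant depending only on $d$, we show that
\begin{equation}\label{intro1}
Z\ge \exp\big(-C\beta\|v\|^2\big).
\end{equation}
Here $\|v\|$ is an $\ell^1$ norm, and $C$ does not depend on the volume, the
filling, the external potential or the mass of the impurity. No smallness of
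$v$ is needed. For a static impurity we obtain more precisely
\begin{equation}\label{intro2}
\log Z=-\frac\beta4\sum_{k:\,\ell_k>0}\la\varphi_k,v\ra^2\sqrt{1+4/\ell_k}
+O\big(\beta e^{-\beta/(d+1)}\|v\|^2\big),
\end{equation}
where $(\varphi_k,\ell_k)$ are the orthonormal eigenfunctions and the
eigenvalues of minus the Neumann Laplacian of the box. Both results survive
weak anharmonic terms, which make the phonons interact; the error in
\eqref{intro2} then has an extra term proportional to their size.

Here is what was known. The catastrophe was discovered by Anderson \cite{and}
for free fermions; see \cite{gkm} for a proof. It is stronger for the ideal Bose
gas, where $Z\approx\exp(-cN^{1/3})$ for $N$ bosons in dimension 3
\cite{srs,gsbgm}. Sun, Rambow and Si \cite{srs} predicted that repulsion
restores a positive overlap in dimensions 2 and 3, using second order
perturbation theory within Bogoliubov's approximation. Guenther et al.\
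\cite{gsbgm} reached the same conclusion for a mobile impurity from a coherent
state ansatz. On the rigorous side, the Bogoliubov--Fr\"ohlich Hamiltonian, in
which the phonons are free, has been derived in mean-field and
Gross--Pitaevskii limits \cite{ms,lt,lps}, and it has a ground state in infinite
volume at small total momentum \cite{hl}. The general results on local
perturbations of ground states \cite{bmns} require a spectral gap, which a
superfluid does not have. We know of no earlier lower bound on $Z$ for an
interacting superfluid in the thermodynamic limit at fixed interaction.

Our method does not reach the Bose--Hubbard Hamiltonian in continuous time,
whose currents have Poisson rather than Gaussian tails, nor the gas in the
continuum. We do not treat $d=1$, where the sum in \eqref{intro2} diverges like
$\log L$ for a point impurity.

\section{Notations and Results}
From now on $d\ge2$, $D=d+1$, and $\Lambda=\{1,\dots,L\}^d$ with $L\ge2$ and
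free boundary conditions. We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the
$\ell^2$ scalar product and norm. Constants $C,c$ depend only on $d$, and on the
exponent $\delta$ introduced below.

Occupation numbers are counted from a large background filling, so that the
configuration space is $\Omega_N=\{n\in\ZZ^\Lambda:\sum_xn_x=N\}$, with
$N\in\ZZ$. In one time step, particles move according to an integer current $j$
on the oriented bonds of $\Lambda$. We denote by ${\rm div}j(x)$ the net flow out
of $x$, and by $j^x$ the currents on the bonds containing $x$. Given an
arbitrary potential $\mu\in\RR^\Lambda$, set
$u(n)=|n|^2/2\beta+\la\mu,n\ra$. The transfer operator of the gas acts on
$\ell^2(\Omega_N)$ with kernel
\begin{equation}\label{T0}
T_0(n,n')=e^{-(u(n)+u(n'))/2}\sum_{j:\ {\rm div}j=n-n'}e^{-|j|^2/2\beta}
\prod_{x\in\Lambda}w_x(n_x,n'_x,j^x).
\end{equation}
The link-current gas proper has $w_x\equiv1$. We allow any real factors with
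$w_x(n,n',j)=w_x(n',n,-j)$ which are \emph{$\eta$-admissible} for some
$\eta\in[0,1)$. For a real function $w$ of $m$ integer variables, this means
that there is a complex measure $\nu$ on $[-\frac12,\frac12]^m$ with
\begin{equation}\label{adm}
w(J)=1+\int e^{2\pi i\la a,J\ra}\nu(da),\quad{\rm and}\quad
\int(1+\beta|a|^2)\,|\nu|(da)\le\eta .
\end{equation}
Such a $w$ is positive. The property is preserved when variables are frozen or
translated by integers. For instance, $1+\vartheta W(J/\sqrt\beta)$ is
$C_W|\vartheta|$-admissible for any real Schwartz function $W$ and small
$\vartheta$. Since the currents fluctuate on the scale $\sqrt\beta$, this
includes cubic and quartic phonon interactions cut off at large amplitudes. We
put
\[
\e=\eta+e^{-\beta/D}.
\]

The impurity lives on a finite set $Y$ and moves with a symmetric, nonnegative,
irreducible matrix $p$ with positive diagonal. In the state $y$ it creates a
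potential $v_y\in\RR^\Lambda$, and we set $\|v\|=\max_y\|v_y\|_1$. The coupled
system has the transfer operator
\[
T\big((y,n),(y',n')\big)=p(y,y')\,e^{-\la v_y,n\ra/2}\,T_0(n,n')\,
e^{-\la v_{y'},n'\ra/2}.
\]
An impurity of mass $m$, in any trap $V$, corresponds to $Y=\Lambda$ and
$p=\exp(\Delta/2m-V)$. A static impurity corresponds to a one-point set $Y$
and $p=1$.

Both operators are self-adjoint and Hilbert--Schmidt, and each has a power with
positive entries. By the Perron--Frobenius theorem, their top eigenvalues
$\lambda_0$ and $\lambda$ are simple and exceed the modulus of all others. The
ground states $\psi$ and $\Psi$ are the corresponding positive unit
eigenvectors. With $\Psi_y=\Psi(y,\cdot)$, the quasiparticle weight is
\[
Z=\sum_{y\in Y}\la\psi,\Psi_y\ra^2 .
\]

\begin{theorem}\label{the1}
For each $d\ge2$ there are $\beta_0,\eta_0,C>0$ such that the following holds
when $\beta\ge\beta_0$ and $\eta\le\eta_0$. For all $L,N,\mu,Y,p,v$, and all
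$y\in Y$,
\[
\la\psi,\Psi_y\ra^2\ge e^{-C\beta\|v\|^2}|\Psi_y|^2 .
\]
In particular $Z\ge e^{-C\beta\|v\|^2}$.
\end{theorem}

\begin{remark}
The theorem contains Bose--Einstein condensation. Take $w\equiv1$ and a static
impurity with $v=\delta_x/\beta$. Completing the square in $u$ gives
$\Psi(n)=\psi_{N+1}(n+\delta_x)$, where the index is the particle number. If
$b_x^*$ is the isometry that adds a particle at $x$, we get
$\la\psi_{N+1},b^*_x\psi_N\ra^2\ge e^{-C/\beta}$. Hence
$\la b_x^*\psi_N,b_{x'}^*\psi_N\ra\ge2e^{-C/\beta}-1$ for all $x,x'$. At integer
filling and $\mu=0$, this is the long-range order of the Villain model
\cite{fs}.
\end{remark}

We deduce Theorem~\ref{the1} from a bound on the interaction between the past
and the future of the impurity. Fix $\bar n\in\Omega_N$ and an integer $M\ge L$.
Let $\EE_M$ be the average over paths $(n(t))_{|t|\le M}$ with
$n(\pm M)=\bar n$, weighted by $\prod_tT_0(n(t),n(t+1))$ and normalized. For
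time-dependent potentials $a,b,c$, with $a=(a_t)_{|t|\le M}$ and
$a_t\in\RR^\Lambda$, define
\begin{align*}
\Phi(a)&=\log\EE_M\exp\Big(-\sum_t\la a_t,n(t)\ra\Big),\\
\Gamma(a,b\,|\,c)&=\Phi(c+a+b)-\Phi(c+a)-\Phi(c+b)+\Phi(c).
\end{align*}
The next lemma compares a partition function on a time interval with the
product of those on its two halves. Criteria of this kind appear in \cite{lms}
for Nelson's model, and in \cite{af} for the exclusion process conditioned to
keep the origin empty.

\begin{lemma}\label{lem.crit}
Suppose that, for all large $M$, $\Gamma(a,b\,|\,0)\le W$ whenever $a_t=0$ for
$t>0$, $b_t=0$ for $t<0$, and $\|a_t\|_1,\|b_t\|_1\le\|v\|$ for all $t$. Then
$\la\psi,\Psi_y\ra^2\ge e^{-W}|\Psi_y|^2$ for every $y$.
\end{lemma}

The bound on $\Gamma$ comes from a decay estimate for integer flows, which
holds in every external field. Let $B=\Lambda\times I$, where $I$ is an interval
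of at least $L$ consecutive integers, and let $E$ be the set of its positively
oriented edges. We identify edges and plaquettes with their centres, measure
distances in the sup norm, and set $\rho(e,e')=1+{\rm dist}(e,e')$. Let $\nabla$
be the gradient on $B$, and let $P$ be the orthogonal projection of $\RR^E$ onto
the space $K=\ker\nabla^*$ of divergence-free flows. Put $\LL=K\cap\ZZ^E$. For
each vertex $z\in B$, let $w_z$ be an $\eta$-admissible function of the currents
on the edges containing $z$. For $f\in\RR^E$, define
\[
F(f)=\log\sum_{J\in\LL}e^{-|J|^2/2\beta+\la f,J\ra}\prod_{z\in B}w_z(J).
\]
The Hessian $F''(f)$ is the covariance matrix of $J$ in the field $f$.

\begin{proposition}\label{prop1}
Let $\delta\in(0,1)$. There are $\beta_0,\eta_0,C>0$, depending only on $d$ and
$\delta$, such that if $\beta\ge\beta_0$ and $\eta\le\eta_0$, then for all $B$,
all $f\in\RR^E$ and all $e,e'\in E$,
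\begin{equation}\label{key}
|P(e,e')|\le C\rho(e,e')^{-D},\quad{\rm and}\quad
\big|F''(f)(e,e')-\beta P(e,e')\big|\le C\beta\e\,\rho(e,e')^{-D+\delta}.
\end{equation}
\end{proposition}

For real Gaussian flows one would have $F''=\beta P$. There are two obstacles
for integer flows. The field $f$ makes the weights of the dual spin model
complex, so that its correlation inequalities are lost. Also, $\rho^{-D}$ is not
summable, so that an expansion around $\beta P$ cannot be bounded in absolute
value. We proceed as follows. We first write $F$ in terms of a Gaussian field
with a small, almost local perturbation. For $f=0$ and $w\equiv1$, this is the
vortex expansion of the Villain model \cite{fs}, in the form used by Bauerschmidt
\cite{bau} and by Dario and Wu \cite{dw}; the latter derive decay of
correlations from it by elliptic regularity at small contrast. We then couple
the Langevin dynamics for two values of $f$ through the same noise, as in
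\cite{fsp}. The coupling contracts in a weighted $\ell^2$ norm with two centres,
and this gives \eqref{key}.

Below, a time-dependent potential is viewed as a function on the vertical edges
of a box $B$; see Section~\ref{apriori}.

\begin{corollary}\label{cor1}
Let $\delta,\beta,\eta$ be as in Proposition~\ref{prop1}. For all $M\ge L$ and
all $a,b,c$,
\[
|\la a,Pb\ra|\le C\,{\mathcal S}(a,b),\quad{\rm and}\quad
\big|\Gamma(a,b\,|\,c)-\beta\la a,Pb\ra\big|\le C\beta\e\,{\mathcal S}(a,b),
\]
where ${\mathcal S}(a,b)=\sum_{s,t}\|a_s\|_1\|b_t\|_1(1+|s-t|)^{-D+\delta}$.
\end{corollary}

Our last result concerns a static impurity. Its normalized Green function is
$G(t)=\lambda^{-t}\la\psi,T^t\psi\ra$, which tends to $Z$ as $t\to\infty$.

\begin{theorem}\label{the2}
Let $\delta,\beta,\eta$ be as in Proposition~\ref{prop1}, and let the impurity be
static. The following bounds hold for all $L,N,\mu,v$.

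(i) For every integer $t\ge1$, $|\log(G(t)/Z)|\le C\beta\|v\|^2t^{-(d-1)+\delta}$.
If $\lambda_i,\Psi^{(i)}$ are the other eigenvalues and orthonormal eigenvectors
of $T$, then for $0<s\le1$,
\[
\sum_{i:\ |\lambda_i|\ge\lambda e^{-s}}\la\psi,\Psi^{(i)}\ra^2
\le C\beta\|v\|^2s^{\,d-1-\delta}.
\]

(ii) With $(\varphi_k,\ell_k)$ as in \eqref{intro2},
\[
\Big|\log Z+\frac\beta4\sum_{k:\,\ell_k>0}\la\varphi_k,v\ra^2\sqrt{1+4/\ell_k}\,\Big|
\le C\beta\e\|v\|^2 .
\]
\end{theorem}

The exponent in (i) is, up to $\delta$, the one that follows from the computation
in \cite{srs}. For $v=g\delta_x$ the sum in (ii) is at least $3g^2/4$. So the
relative error is $O(\e)$, and $-\log Z$ is of order $g^2\beta$: the catastrophe
reappears as the repulsion $1/\beta$ is switched off.

Section~\ref{sec.prop} is devoted to Proposition~\ref{prop1}.
Corollary~\ref{cor1}, Lemma~\ref{lem.crit} and Theorem~\ref{the1} are proved in
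Section~\ref{apriori}, and the two parts of Theorem~\ref{the2} in
Section~\ref{static}.

\section{Proof of Proposition~\ref{prop1}.}\label{sec.prop}
\subsection{Upper bound $|P(e,e')|\le C\rho(e,e')^{-D}$.}\label{sec.P}
We write $z_0$ for the time coordinate of a point $z$. Let $e\in E$ and $r\ge1$.
If $r\le L$, the $r$-neighbourhood of $e$ is the set of vertices of $B$ within
distance $r$ of $e$. If $r>L$, an $r$-neighbourhood is either of the two sets
$\{z\in B:\pm(z_0-e_0)\le r\}$. We claim that if $\nabla^*\nabla h=0$ on an
$r$-neighbourhood $S$ of $e$, then
\begin{equation}\label{mv}
|\nabla h(e)|^2\le Cr^{-D}\sum_{e'\subset S}|\nabla h(e')|^2 .
\end{equation}

Suppose first that $r\le L$. We may assume $r\ge4$. Extend $h$ to $\ZZ^D$ by even
reflections in the hyperplanes lying at distance $1/2$ outside $B$. The extension
is harmonic within distance $r$ of $e$. Its increment $g$ in the direction of $e$
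is therefore harmonic within distance $r-2$ of the origin $z$ of $e$. The mean
value inequality gives
\[
g(z)^2\le Cr^{-D}\sum_{{\rm dist}(z,z')\le r-2}g(z')^2 .
\]
(It follows from the bound $Cs^{1-D}$ on the exit distribution of a ball of radius
$s$ \cite[Section 6.3]{ll}, by averaging over $s$.) Each $g(z')$ is $0$ or
$\pm\nabla h(e')$ with $e'\subset S$. Since all sides of $B$ are at least $r$,
each $e'$ occurs a bounded number of times. This is \eqref{mv}.

Suppose now that $r>L$ and, say, $S=\{z_0\le e_0+r\}$. If $S=B$, then $h$ is
constant, so assume $S\ne B$. Let $h_s=h(\cdot,s)$, and let ${\mathcal E}(s)$ be
the sum of $|\nabla h|^2$ over the edges contained in $\{z_0\le s\}$. For $s\in I$
with $s+1\le e_0+r$, we sum $\nabla^*\nabla h$ and $h\nabla^*\nabla h$ over
$\{z_0\le s\}$, and find
\[
\la1,h_{s+1}-h_s\ra=0,\quad{\rm and}\quad{\mathcal E}(s)=\la h_s,h_{s+1}-h_s\ra .
\]
We may thus subtract from $h_s$ its mean. The Poincar\'e inequality on $\Lambda$
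gives
\[
{\mathcal E}(s-1)\le{\mathcal E}(s)\le L\big({\mathcal E}(s+1)-{\mathcal E}(s-1)\big),
\]
whence ${\mathcal E}(s-1)\le\frac L{L+1}{\mathcal E}(s+1)$. By iteration,
${\mathcal E}(e_0+L)\le Ce^{-cr/L}{\mathcal E}(e_0+r)$. We apply the first case
with radius $L$, and use $L^{-D}e^{-cr/L}\le Cr^{-D}$. The claim is proved.

Now let $Q=1-P$, the projection onto gradients, and let
${\rm dist}(e,e')=3r\ge3$. There are disjoint $r$-neighbourhoods $S$ of $e$ and
$S'$ of $e'$. If $g\in\RR^E$ is supported on the edges contained in $S'$, then
$Qg=\nabla h$ with $\nabla^*\nabla h=\nabla^*g=0$ on $S$. By \eqref{mv},
\[
|\la Q\delta_e,g\ra|=|Qg(e)|\le Cr^{-D/2}|g| .
\]
So $Q\delta_e$ has $\ell^2$ norm at most $Cr^{-D/2}$ on the edges of $S'$. It is
also the gradient of a function harmonic on $S'$. A second use of \eqref{mv} yields
$|Q(e',e)|\le Cr^{-D}$. For ${\rm dist}(e,e')<3$, we use $|P(e,e')|\le1$.

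\subsection{A weighted inequality with two centres.}
Fix $e_1,e_2\in E$, and put $\rho_i=\rho(\cdot,e_i)$ and $r=\rho(e_1,e_2)$. Define
\[
\omega=(\rho_1/\rho_2)^{\alpha},\quad{\rm with}\quad\alpha=(D-\delta)/2 .
\]
For $f\in\RR^E$ let $\|f\|_\omega=|\omega f|$, and use the same symbol for the
associated operator norm. The following is a two-centre version of Stein's
inequality for power weights \cite{st}.

\begin{lemma}\label{lem.w}
If a matrix $R$ on $E$ has $\ell^2$ operator norm at most $A$, and if
$|R(e,e')|\le A\rho(e,e')^{-D}$ for all $e,e'$, then $\|R\|_\omega\le CA$.
\end{lemma}

\begin{proof}
Take $A=1$. Partition $E$ into sets $S_k$, $k\in\ZZ$, such that
$2^{k-1}\le\rho_1/\rho_2\le2^{k+1}$ on $S_k$. Since $\alpha<D/2$, it is enough to
show that, in $\ell^2$ operator norm,
\begin{equation}\label{block}
\|1_{S_k}R1_{S_l}\|\le C2^{-|k-l|D/2}.
\end{equation}
This is clear if $|k-l|<10$. Otherwise we bound the Hilbert--Schmidt norm. By
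transposition we may assume $l\ge k+10$. By exchanging $e_1$ and $e_2$ we may also
assume $k\le-5$. From $|\rho_1-\rho_2|\le r\le\rho_1+\rho_2$ we obtain
\[
\rho_1\le2^{k+2}r\ \text{ on }S_k,\qquad
\rho_1\ge2^{\min(l,1)-2}r\ \text{ on }S_l,
\]
and also $\rho_2\le2^{2-l}r$ on $S_l$ when $l\ge2$. In particular
$\rho(e,e')\ge\rho_1(e')/2$ for $e\in S_k$ and $e'\in S_l$.

For every $s>0$, there are at most $Cs^D$ edges with $\rho_i\le s$, and
$\sum_{\rho_1\ge s}\rho_1^{-2D}\le Cs^{-D}$. Hence $S_k$ has at most $C(2^kr)^D$
elements. Moreover
\[
\sum_{S_l}\rho_1^{-2D}\le C(2^lr)^{-D}.
\]
For $l\le1$ this is the tail bound. For $l\ge2$ it holds because $S_l$ has at most
$C(2^{-l}r)^D$ elements and $\rho_1\ge r/2$ on it. The squared Hilbert--Schmidt
norm is therefore at most $C2^{(k-l)D}$, which is \eqref{block}.
\end{proof}

\subsection{Duality and vortex expansion.}
Let $\dd$ be the exterior derivative on the cubical complex of $B$. Its kernel in
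$\RR^E$ is the space $K^\perp$ of gradients. Each edge lies in fewer than $2D$
plaquettes, so $\dd^*\dd\le8D$ on $\RR^E$. We first show that closed forms have
local primitives, also near the boundary.

\begin{lemma}\label{lem.prim}
Let $q\ne0$ be an integer $2$-form with $\dd q=0$, whose support has diameter at
most $m$, with $m\ge1$. There is $\xi_q\in\ZZ^E$ with $\dd\xi_q=q$ and
$\|\xi_q\|_\infty\le D\|q\|_1$, supported within distance $Cm$ of the support of
$q$.
\end{lemma}

\begin{proof}
Write $B=I_1\times\dots\times I_D$, with time as the last factor. Let
$I_i'\subset I_i$ be the smallest interval containing the $i$-th coordinates of
the corners of the plaquettes in the support, enlarged by one point on each side
where possible. If $I'_i=I_i$ for some $i$, then $L\le Cm$, and in that case we
replace $I_1',\dots,I_d'$ by $I_1,\dots,I_d$. All the $I'_i$ have length at most
$Cm$.

Say that an endpoint of $I'_i$ is \emph{cut} if it is not an endpoint of $I_i$.
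Let ${\mathcal K}_i$ be the complex of $0$-forms on $I_i'$ vanishing at the cut
endpoints, and of all $1$-forms on $I'_i$. Extension by zero makes
$\bigotimes_i{\mathcal K}_i$ a subcomplex of the forms on $B$, and it contains $q$.

For a $1$-form $g$ on $I_i'$, let $h_ig$ be its primitive vanishing at one
endpoint, chosen to be cut if possible. If both endpoints are cut, reset the value
at the other endpoint to $0$. Then $\dd h_i+h_i\dd=1-\pi_i$, where the chain map
$\pi_i$ is as follows.
\begin{itemize}
\item With exactly one cut endpoint, $\pi_i=0$.
\item With none, $\pi_i$ vanishes on $1$-forms, and replaces a $0$-form by its
value at the chosen endpoint.
\item With two, $\pi_i$ vanishes on $0$-forms, and moves the total mass of a
$1$-form to the last edge.
\end{itemize}
The entries of $h_i$ and $\pi_i$ lie in $\{0,\pm1\}$. With the usual signs, the
operator
\[
H=\sum_i\pi_1\otimes\dots\otimes\pi_{i-1}\otimes h_i\otimes1\otimes\dots\otimes1
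\]
satisfies $\dd H+H\dd=1-\bigotimes_i\pi_i$. By construction, either every $I'_i$
has a cut endpoint, or at most one of them has. In the first case
$\bigotimes_i\pi_i$ vanishes outside degree $D\ge3$. In the second it vanishes
outside degrees $0$ and $1$. In both cases $\xi_q=Hq$ has the required properties.
\end{proof}

We set $\xi_0=0$. Let $g$ be the centred Gaussian density on $K$ with covariance
$\beta\dd^*\dd/8D$. With $|\LL|$ the covolume of the lattice $\LL$ in $K$, define
\[
\Theta(\phi)=|\LL|\sum_{J\in\LL}g(J-\phi)\prod_zw_z(J)>0,\qquad\phi\in K .
\]
The matrix $\Sigma=P-\dd^*\dd/8D$ is positive semidefinite, with range in $K$. Let
$\EE$ average over a centred Gaussian vector $\phi$ with covariance $\beta\Sigma$.
The two covariances add up to $\beta P$. Completing the square in $F$, we get
\begin{equation}\label{FTheta}
F(f)={\rm const}+\frac\beta2\la f,Pf\ra+\log\EE\,\Theta(\phi+\beta Pf).
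\end{equation}

\begin{lemma}\label{lem.U}
If $\beta$ is large and $\eta$ is small, depending only on $d$, there is a real
$C^2$ function $U$ on $\RR^E$, bounded together with its first two derivatives,
such that $\Theta=e^U$ on $K$ and
\begin{equation}\label{Ubound}
\sum_{e'}\rho(e,e')^D\,|U''(\phi)(e,e')|\le C\e/\beta,\qquad
\forall\phi\in\RR^E,\ e\in E.
\end{equation}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1: polymers.} Since $\LL$ is a direct summand of $\ZZ^E$, its
dual lattice is $P\ZZ^E$. The map $\dd$ is injective on $K$ and $\dd P=\dd$. By
Lemma~\ref{lem.prim}, it maps $P\ZZ^E$ bijectively onto the closed integer
$2$-forms. We expand $\prod_zw_z$ using \eqref{adm}, with measures $\nu_z$, and
apply Poisson summation. With $\kappa=\pi^2\beta/4D$, we obtain for $\phi\in K$
\begin{equation}\label{poisson}
\Theta(\phi)=\sum_{q:\,\dd q=0}\ \sum_{A\subset B}\int
e^{-\kappa|q+\dd a|^2}e^{2\pi i\la\xi_q+a,\phi\ra}\prod_{z\in A}\nu_z(da_z).
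\end{equation}
Here $a_z\in\RR^E$ is supported on the edges containing $z$, and
$a=\sum_{z\in A}a_z$. The sum converges absolutely.

For $\gamma=(q,A,(a_z)_{z\in A})$, let $X(\gamma)$ be the union of $A$ and of the
support of $q$. Set $m(\gamma)=|q|^2+\#A$ and $b_\gamma=\xi_q+a$. Two points are
called adjacent if their distance is at most 1. We call $\gamma$ a \emph{polymer}
if $X(\gamma)$ is nonempty and connected. Two polymers are \emph{incompatible} if
their sets $X$ contain adjacent or equal points. Let $\zeta_\phi(d\gamma)$ be the
complex measure on polymers given by the summand of \eqref{poisson}. It makes sense
for all $\phi\in\RR^E$, and its total variation $|\zeta|$ does not depend on $\phi$.

Split a general $\gamma$ along the connected components of $X(\gamma)$. The faces
of a $3$-cube are mutually adjacent, so the part of $q$ in each component is
closed. The forms $q+\dd a$ of distinct components have disjoint supports. Also,
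$\xi_{q+q'}-\xi_q-\xi_{q'}$ is a gradient, hence orthogonal to $K$. Thus, for
$\phi\in K$, $\Theta(\phi)$ is the partition function of compatible families of
polymers with activity $\zeta_\phi$.

By Lemma~\ref{lem.prim}, a polymer of size $m$ has $\|b_\gamma\|_\infty\le Cm$, and
$b_\gamma$ is supported within distance $Cm$ of each point of $X(\gamma)$. The
number of pairs $(q,A)$ of size $m$, with $X$ connected and containing a given
point, is at most $C_0^m$, where $C_0$ depends only on $d$.

\medskip\noindent{\bf Step 2: small activities.} Put
$\sigma(\gamma)=1+\beta\|b_\gamma\|_\infty^2$. We claim that for every point $x$,
\begin{equation}\label{act}
\int_{X(\gamma)\ni x}\sigma(\gamma)\,e^{2m(\gamma)}\,|\zeta|(d\gamma)\le C\e .
\end{equation}
For large $\beta$, polymers with $A=\emptyset$ contribute at most
\[
\sum_{m\ge1}C_0^m(1+C\beta m^2)e^{(2-\kappa)m}\le Ce^{-\beta/D}.
\]
Let now $A\ne\emptyset$ and $R=|q+\dd a|^2$. We have
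\[
|q|^2\le2R+16D|a|^2,\quad{\rm and}\quad|a|^2\le2\sum_{z\in A}|a_z|^2\le D\,\#A .
\]
If $q=0$, then $\sigma\le1+\beta|a|^2$. If $q\ne0$, then $|q|^2\ge1$, so that
$\sigma\le Cm^2\beta\le Cm^2\beta(R+|a|^2)$. Since $\beta Re^{-\kappa R/2}\le C$,
in both cases
\[
\sigma\,e^{-\kappa R/2}\le Cm^2\prod_{z\in A}(1+\beta|a_z|^2).
\]
Fix $\theta$ with $C_0e^{2-\theta}\le1/2$. For $\kappa\ge4\theta$, the remaining
factor satisfies
\[
e^{-\kappa R/2}\le e^{-2\theta R}\le\exp\big(-\theta|q|^2+16D^2\theta\,\#A\big).
\]
We integrate over the $a_z$ using \eqref{adm}. If
$\eta\le\eta_1:=e^{-(16D^2+1)\theta}$, these polymers contribute at most
$C(\eta/\eta_1)\sum_mm^2C_0^me^{(2-\theta)m}\le C\eta$. This proves \eqref{act}.

\medskip\noindent{\bf Step 3: the logarithm.} We use the Koteck\'y--Preiss
criterion in the form of \cite[Theorem 1]{ue}. Let $\zeta$ be a complex measure on
polymers with $\int e^{m}d|\zeta|<\infty$, such that for every $\gamma$
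\[
\int_{\gamma'\text{ incompatible with }\gamma}e^{m(\gamma')}|\zeta|(d\gamma')
\le m(\gamma).
\]
Then the partition function is the exponential of the absolutely convergent series
\begin{equation}\label{cluster}
\sum_{k\ge1}\int\varphi(\gamma_1,\dots,\gamma_k)\prod_{i=1}^k\zeta(d\gamma_i).
\end{equation}
The Ursell function $\varphi$ is symmetric and does not depend on $\zeta$. It
vanishes unless the incompatibility graph of the $\gamma_i$ is connected, in which
case we speak of a cluster. Moreover, for each $\gamma_1$,
\begin{equation}\label{KP}
\sum_{k\ge1}k\int|\varphi(\gamma_1,\dots,\gamma_k)|\prod_{i=2}^k|\zeta|(d\gamma_i)
\le e^{m(\gamma_1)}.
\end{equation}

By \eqref{act}, for small $\e$ this applies both to $\zeta_\phi$ and to
$\bar\zeta=\sigma e^m|\zeta|$. Let $U(\phi)$ be the real part of \eqref{cluster}
for $\zeta_\phi$. As $\Theta>0$ on $K$, we have $\Theta=e^U$ there. By \eqref{KP}
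for $\bar\zeta$, and by \eqref{act}, the clusters passing through a given point
have total mass at most $C\e$ under $|\varphi|\prod_i\bar\zeta(d\gamma_i)$.

A cluster depends on $\phi$ only through $e^{2\pi i\la b,\phi\ra}$, where
$b=\sum_ib_{\gamma_i}$. If its total size is $m$, then $k\le m$ and
\[
\beta\|b\|_\infty^2\le k\sum_i\beta\|b_{\gamma_i}\|_\infty^2\le m\prod_i\sigma(\gamma_i).
\]
Also, $b$ is supported within distance $Cm$ of each point of the cluster. We may
therefore differentiate twice term by term. The clusters of size $m$ with
$b(e)\ne0$ pass through one of $Cm^D$ points, and for each of them
$\sum_{e':\,b(e')\ne0}\rho(e,e')^D\le Cm^{2D}$. Hence $\beta$ times the left side
of \eqref{Ubound} is at most $C\e\sum_mm^{3D+1}e^{-m}$.
\end{proof}

\subsection{Coupling.}
For $h\in\RR^E$ set $S(h)=\log\EE\,e^{U(\phi+h)}$. By \eqref{FTheta} and
Lemma~\ref{lem.U},
\begin{equation}\label{FS}
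F''(f)=\beta P+\beta^2P\,S''(\beta Pf)\,P .
\end{equation}
Section~\ref{sec.P} and Lemma~\ref{lem.w} give $\|P\|_\omega\le C$ and
$\|\Sigma\|_\omega\le C$. By \eqref{Ubound}, Schur's test and Lemma~\ref{lem.w},
\[
\tau:=\sup_\phi\|U''(\phi)\|_\omega\le C\e/\beta .
\]
None of these constants depends on $B,e_1,e_2$. We choose $\beta_0$ and $\eta_0$ so
that $\beta\tau\|\Sigma\|_\omega\le1/2$.

Let $\pi_h$ be the law of $\phi$ tilted by $e^{U(\phi+h)}$, so that
$S'(h)=\int U'(\phi+h)\,\pi_h(d\phi)$. This law is invariant for the diffusion
\[
d\phi_t=\big(-\phi_t+\beta\Sigma\,U'(\phi_t+h)\big)dt+(2\beta\Sigma)^{1/2}dW_t .
\]
Indeed, the diffusion is the image under $(\beta\Sigma)^{1/2}$ of the Langevin
dynamics with potential $|x|^2/2-U((\beta\Sigma)^{1/2}x+h)$.

Run it for two values $h$ and $\tilde h$ with the same Brownian motion, starting
from independent samples of $\pi_h$ and $\pi_{\tilde h}$. The noise cancels in the
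difference, and $y(t)=\|\phi_t-\tilde\phi_t\|_\omega$ satisfies
\[
y(t)\le e^{-t}y(0)+\frac12\int_0^te^{-(t-s)}\big(y(s)+\|h-\tilde h\|_\omega\big)ds .
\]
By Gronwall's lemma, $y(t)\le e^{-t/2}y(0)+\|h-\tilde h\|_\omega$. Both processes
are stationary and $y(0)$ is integrable. Averaging
$U'(\phi_t+h)-U'(\tilde\phi_t+\tilde h)$ and letting $t\to\infty$, we get
\[
\|S'(h)-S'(\tilde h)\|_\omega\le2\tau\|h-\tilde h\|_\omega .
\]
Thus $\|S''(h)\|_\omega\le2\tau$ for all $h$. By \eqref{FS}, the matrix
$R=F''(f)-\beta P$ has $\|R\|_\omega\le C\beta\e$. Finally,
\[
|R(e_2,e_1)|\le\|R\|_\omega\,\frac{\omega(e_1)}{\omega(e_2)}
\le C\beta\e\,r^{-2\alpha}=C\beta\e\,\rho(e_1,e_2)^{-D+\delta}.
\]
As $e_1$ and $e_2$ were arbitrary, Proposition~\ref{prop1} is proved.\qed

\section{A priori Bounds.}\label{apriori}
\subsection{Proof of Corollary~\ref{cor1}}
Take $B=\Lambda\times\{-M+\frac12,\dots,M-\frac12\}$. Its vertical edges are the
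points $(x,t)$ with $t\in\ZZ$ and $|t|<M$. Insert \eqref{T0} in the weight of a
path. On the vertical edge $(x,t)$ put $J=n_x(t)-\bar n_x$. On the horizontal edges
at time $t+\frac12$ put the current $j$ of the step from $t$ to $t+1$.

The constraints ${\rm div}j=n(t)-n(t+1)$ and $n(\pm M)=\bar n$ say exactly that
$J\in\LL$. Up to a constant, the weight of $J$ is
\[
e^{-|J|^2/2\beta+\la f_0,J\ra}\prod_zw_z(J).
\]
Here $f_0=-\mu_x-\bar n_x/\beta$ on the vertical edge $(x,t)$, and $f_0=0$ on the
horizontal edges. The factor $w_z$ at $z=(x,t+\frac12)$ is $w_x$ with some
variables translated or frozen, so it is $\eta$-admissible.

We view $a$ as a function on the vertical edges, dropping $a_{\pm M}$. Then
\[
\Phi(a)=F(f_0-a)-F(f_0)-\sum_t\la a_t,\bar n\ra .
\]
The linear term does not contribute to $\Gamma$, so that
\[
\Gamma(a,b\,|\,c)=\int_0^1\!\!\int_0^1\la a,F''(f_0-c-sa-s'b)\,b\ra\,ds\,ds' .
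\]
Vertical edges at times $s$ and $t$ have $\rho\ge1+|s-t|$. The corollary now
follows from \eqref{key}.\qed

\subsection{Proof of Lemma~\ref{lem.crit} and of Theorem~\ref{the1}}
For integers $s\le t$, let
$\chi_{[s,t]}=\frac12\sum_{i=s}^{t-1}(\delta_i+\delta_{i+1})$, a function of time.
Set
\[
\psi^M=T_0^M\delta_{\bar n},\quad{\rm and}\quad
\Psi^M=T^M(1_Y\otimes\delta_{\bar n}).
\]
After normalization, these vectors converge to $\psi$ and $\Psi$.

For a path $X=(X_0,\dots,X_M)$ in $Y$, let $p(X)=\prod_ip(X_i,X_{i+1})$. Define
$b^X_t=\chi_{[0,M]}(t)\,v_{X_t}$ for $t\ge0$, and $b^X_t=0$ for $t<0$. Let
$a^X_t=b^X_{-t}$. Expanding $T^M$, and using the symmetry of $T_0$, we find
\begin{align*}
\frac{\la\psi^M,\Psi^M_y\ra}{|\psi^M|^2}
&=\sum_{X_0=y}p(X)\,e^{\Phi(a^X)}=\sum_{X_0=y}p(X)\,e^{\Phi(b^X)},\\
\frac{|\Psi^M_y|^2}{|\psi^M|^2}
&=\sum_{X_0=X'_0=y}p(X)\,p(X')\,e^{\Phi(a^X+b^{X'})}.
\end{align*}
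By hypothesis, $\Phi(a^X+b^{X'})\le W+\Phi(a^X)+\Phi(b^{X'})$ for all $X,X'$.
Therefore
\[
|\Psi^M_y|^2\,|\psi^M|^2\le e^W\la\psi^M,\Psi^M_y\ra^2 .
\]
We divide by $|\Psi^M|^2|\psi^M|^2$ and let $M\to\infty$. This proves
Lemma~\ref{lem.crit}.

By Corollary~\ref{cor1} with $\delta=1/2$, the hypothesis of the lemma holds with
\[
W=C\beta\|v\|^2\sum_{s\le0\le t}(1+t-s)^{-D+1/2}
=C\beta\|v\|^2\sum_{m\ge1}m^{-D+3/2}.
\]
The series converges because $D\ge3$, and Theorem~\ref{the1} follows.\qed

\section{Proof of Theorem~\ref{the2} (i) and (ii)}\label{static}
\subsection{Proof of Theorem~\ref{the2} (i): The threshold}
For fixed integers $s$ and $t\ge0$, the convergence of $\psi^M/|\psi^M|$ gives
\[
\lim_{M\to\infty}\Phi(v\chi_{[s,s+t]})=\log\big(\lambda_0^{-t}\la\psi,T^t\psi\ra\big).
\]
Let $g(t)=\log G(t)$, and $g''(t)=g(t+1)-2g(t)+g(t-1)$ for $t\ge1$. Since
$\chi_{[r,s]}+\chi_{[s,t]}=\chi_{[r,t]}$, we obtain
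\begin{equation}\label{second}
g''(t)=\lim_{M\to\infty}
\Gamma\big(v\chi_{[-1,0]},\,v\chi_{[t-1,t]}\ \big|\ v\chi_{[0,t-1]}\big).
\end{equation}
By Corollary~\ref{cor1}, $|g''(t)|\le C\beta\|v\|^2t^{-D+\delta}$. As
$g(t)\to\log Z$, two summations give
\begin{equation}\label{twice}
g(t)-\log Z=\sum_{r>t}(r-t)\,g''(r),\qquad t\ge0 .
\end{equation}
This proves the first bound.

For the second bound, choose an even $t\in[1/s,1/s+2]$. Then
\[
G(t)-Z=\sum_i\la\psi,\Psi^{(i)}\ra^2\,|\lambda_i/\lambda|^t ,
\]
so the sum to be estimated is at most $e^{st}(G(t)-Z)$. Since $st\le3$ and
$Z\le G(t)\le1$, this is at most $e^3\log(G(t)/Z)$. The first bound concludes the
proof.\qed

\subsection{Proof of Theorem~\ref{the2} (ii): Bogoliubov's formula}
We compute the block of $P$ on the vertical edges. Let $\nabla_0$ be the gradient
in time. Then ${\mathcal D}=\nabla_0\nabla_0^*$ is minus the Dirichlet second
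difference on $\{-M+1,\dots,M-1\}$. In the spatial mode $\varphi_k$ with
$\ell_k>0$, the block of $1-P$ is
\[
\nabla_0(\ell_k+\nabla_0^*\nabla_0)^{-1}\nabla_0^*={\mathcal D}(\ell_k+{\mathcal D})^{-1}.
\]
In the constant mode it is the identity. So the block of $P$ is
$\ell_k(\ell_k+{\mathcal D})^{-1}$ in every mode.

For $\ell_k>0$, write $\ell_k=4\sinh^2(\theta_k/2)$ with $\theta_k>0$. As
$M\to\infty$, the kernel of this block converges to
\[
P_k(s,t)=\tanh(\theta_k/2)\,e^{-\theta_k|s-t|}.
\]
By \eqref{second} and Corollary~\ref{cor1},
\[
\Big|g''(t)-\beta\sum_{k:\,\ell_k>0}\la\varphi_k,v\ra^2
\la\chi_{[-1,0]},P_k\chi_{[t-1,t]}\ra\Big|\le C\beta\e\|v\|^2t^{-D+\delta}.
\]
Since $g(0)=0$, \eqref{twice} gives $\log Z=-\sum_{t\ge1}t\,g''(t)$. The error terms
add up to at most $C\beta\e\|v\|^2$. For the main term, the translation invariance
of $P_k$ yields
\begin{align*}
\sum_{t\ge1}t\,\la\chi_{[-1,0]},P_k\chi_{[t-1,t]}\ra
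&=\la\chi_{(-\infty,0]},P_k\chi_{[0,\infty)}\ra\\
&=\tanh(\theta_k/2)\Big(\frac12+\sum_{t\ge1}e^{-\theta_kt}\Big)^2
=\frac14\coth(\theta_k/2).
\end{align*}
Finally $\coth(\theta_k/2)=\sqrt{1+4/\ell_k}$, and the proof is complete.\qed

\end{document}
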